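# A short proof of the existence of stationary solutions to the damped stochastic isentropic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuan, Tawri and Trivisa proved that the isentropic Euler equations on the circle, with linear damping and white-in-time forcing, have a statistically stationary entropy solution for every $\gamma>1$. We give a short proof with one approximation and one limit. The approximation is the deterministic inviscid gas, kicked at Poisson times. One explicit Lyapunov functional, made of two exponential entropies, bounds all moments at once. The proof needs no Lipschitz condition on the noise and also gives an exponential moment.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, $Q=(0,\infty)\times\mathbb T$ and $Q_T=(0,T)\times\mathbb T$. Fix $\gamma>1$ and $\alpha>0$, and put $\theta=(\gamma-1)/2$, $\kappa=\theta^2/\gamma$. We consider

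$$
\partial_t\rho+\partial_xq=0,\qquad
dq+\partial_x\Big(\frac{q^2}{\rho}+\kappa\rho^\gamma\Big)dt=-\alpha q\,dt+\sum_{k\ge1}\rho\,\sigma_k(x,\rho,q)\,dW_k. \tag{1}
$$

We assume that each $\sigma_k$ is Borel, is continuous in $(\rho,q)$ on $\{\rho>0\}$, and satisfies

$$
|\sigma_k|\le a_k,\qquad A_0:=\sum_k a_k^2<\infty. \tag{2}
$$

A *state* is a pair $U=(\rho,q)$ with $\rho>0$, or the vacuum $U=0$. We write
$$u=q/\rho\quad(u=0\text{ at vacuum}),\qquad r=\rho^\theta,\qquad \langle U\rangle=1+|u|+r.$$
Let $\pi$ be the probability measure on $[-1,1]$ with density proportional to $(1-z^2)^\lambda$, where $\lambda=\frac{3-\gamma}{2(\gamma-1)}$. The weak entropy pairs [15] are

$$
\eta_g=\rho\int g(u+zr)\,\pi(dz),\qquad H_g=\rho\int (u+\theta zr)\,g(u+zr)\,\pi(dz).
$$

The choices $g=1,\ \xi,\ \xi^2/2$ give mass, momentum and energy. Call $g\in C^2(\mathbb R)$ *admissible* if it is convex and $g,g',g''$ grow at most polynomially. With $\partial_u=\rho\,\partial_q$, set

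$$
\mathcal L\eta=-\alpha u\,\partial_u\eta+\tfrac12\sum_k\sigma_k^2\,\partial_u^2\eta .
$$

**Theorem 1.** *Assume (2) and let $M>0$. There exist a stochastic basis, independent Brownian motions $W=(W_k)$ relative to its filtration, and an adapted process $U=(\rho,q)$ with the following properties.*

**(a)** *Almost surely, $U\in C([0,\infty);H^{-1}(\mathbb T))\cap C_w([0,\infty);L^p(\mathbb T))$ for all $1<p<\infty$. For every $t$, $U(t)$ is state-valued and $\int\rho(t)\,dx=M$.*

**(b)** *For all $m,T$ we have $\mathbb E\operatorname{ess\,sup}_{t\le T}\int\rho\langle U\rangle^m dx<\infty$. The noise coefficient $(\rho\sigma_k)_k$ is progressively measurable and belongs to $L^2(\Omega\times(0,T);\ell^2(L^2(\mathbb T)))$.*

**(c)** *For every admissible $g$ and every $0\le\phi\in C_c^\infty(Q)$, almost surely,*

$$
\iint_Q\big(\eta_g\,\partial_t\phi+H_g\,\partial_x\phi+\phi\,\mathcal L\eta_g\big)\,dx\,dt+\sum_k\int_0^\infty\!\Big(\int\phi\,\sigma_k\,\partial_u\eta_g\,dx\Big)dW_k\ \ge\ 0. \tag{3}
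$$

**(d)** *The law of $\big(U(s+\cdot),\,W(s+\cdot)-W(s)\big)$ does not depend on $s\ge0$. In particular, neither does the law of $U(s)$ in $L^\gamma\times L^{2\gamma/(\gamma+1)}$, or in any $L^p\times L^p$ with $1<p<\infty$.*

**(e)** *$\mathbb E\int\rho\,e^{|u|+\rho^\theta/2}\,dx<\infty$ at every time.*

### Previous results

Bounded entropy solutions of the deterministic system were constructed by DiPerna [9], Ding, Chen and Luo [8], Lions, Perthame and Tadmor [15], and Lions, Perthame and Souganidis [14]. Chen and Perepelitsa [6] extended the compactness theory to unbounded sequences for all $\gamma>1$. Martingale solutions of the stochastic Cauchy problem are due to Berthelin and Vovelle [3]; see also Chen, Huang and Wang [5]. Dai et al. [7] proved convergence to a constant state for the damped system on an interval, with a small noise that vanishes at $q=0$.

The existence of stationary solutions of (1) is the main theorem of Kuan, Tawri and Trivisa [13], who also assume $|\nabla_{\rho,q}\sigma_k|\le a_k$. Parts (a)–(d) contain that theorem, including its extensions to arbitrary mass and to $L^p$. The sign in (3) is the dissipative one, as in [3] and in the final section of [13]; the definition in [13] misprints it.

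To my knowledge, [13] contains the only previous proof. It builds a Feller semigroup on $H^2$ for a truncated viscous system and obtains an invariant measure from time-averaged $H^3$ bounds. It then removes the truncation using estimates on $\log\rho$, and bounds the moments by induction on their order. Finally, it removes the viscosity using random Young measures.

### What is new

The contribution is the proof, which rests on two devices.

1. **Poisson kicks replace the viscous SPDE** (Section 3). No uniqueness, Feller property, derivative estimate or lower bound on the density is needed. One limit replaces three.
2. **One Lyapunov functional replaces the induction on moments** (Section 4). It is
$$\int\big[(1-\delta y)\,\eta_{e^{\xi}}+(1+\delta y)\,\eta_{e^{-\xi}}\big]\,dx,\qquad \partial_xy=\rho-M.$$

The approximations are then tight in the strong $L^1_{\rm loc}$ topology, so the classical Prokhorov and Skorokhod theorems suffice. The weaker hypothesis on the noise, the stationarity of whole paths in (d), and the bound (e) are by-products.

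No result of [13] is used. The only theorems on gas dynamics that we import are the two deterministic ones in Section 2. They belong to the compensated compactness theory that [13] also quotes without proof, and they involve neither noise nor damping.

## 2. Deterministic tools

Let $\Lambda_n$ be the set of states with $|u|+r\le n$. It is compact and convex in the $(\rho,q)$ plane. Let $\mathcal K_n$ be the set of measurable $U:\mathbb T\to\Lambda_n$ with $\int\rho\,dx=M$. With the weak $L^2$ topology, $\mathcal K_n$ is compact and metrizable, and its Borel sets are those of the norm topology.

**Theorem A** (bounded solutions [8, 9, 14, 15]). *For each $V_0\in\mathcal K_n$ there is $V\in C([0,\infty);\mathcal K_n)$ with $V(0)=V_0$ such that*

$$
\Big[\int\eta_g(V)\,\phi\,dx\Big]_0^t\le\iint_{Q_t}\big(\eta_g(V)\,\partial_t\phi+H_g(V)\,\partial_x\phi\big) \tag{4}
$$

*for all $t>0$, all convex $g\in C^2$ and all Lipschitz $\phi\ge0$.*

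The periodic statement, with the initial entropy included, is also the zero-noise case of the main theorem of [3]. The form above follows from the distributional one in the usual way. The choices $g=\pm1,\pm\xi$ give weak continuity and conservation of mass. A convex $g\ge0$ vanishing exactly on $[-n,n]$ gives the invariance of $\Lambda_n$. Convexity of $\eta_g$ in $(\rho,q)$ [15] extends (4) from almost every $t$ to every $t$, and mollification allows Lipschitz $\phi$.

We need a measurable choice of $V$. It is enough to impose (4) for countably many $(t,g,\phi)$, so the solutions form a Borel subset of $C([0,\infty);\mathcal K_n)$. By the Jankov–von Neumann theorem [12, Theorems 18.1 and 21.10], a Borel surjection between standard Borel spaces has a universally measurable right inverse. Apply this to $V\mapsto V(0)$, and write the selected solution as $V(t)=S_tV_0$. Applied to a random variable, this selection agrees almost surely with a Borel function of that variable. No semigroup property is needed.

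For a state-valued function $U$ on $Q$, write $D_g(U)=\partial_t\eta_g(U)+\partial_xH_g(U)$.

**Theorem B** (compactness [6]; stated in this form in [11, Theorem 1.2]). *Let $U^n$ be state-valued functions on $Q$ for which $\rho^{\gamma+1}+\rho^{\gamma+\theta}+\rho|u|^3$ is bounded in $L^1(Q_T)$ for each $T$. Suppose that $\{D_g(U^n)\}$ is relatively compact in $H^{-1}_{\rm loc}(Q)$ for every $g\in C_c^2(\mathbb R)$. Then a subsequence of $U^n$ converges almost everywhere.*

The theorem is stated on the line, and we apply it to periodic extensions. We also use **Murat's lemma** [16]: a bounded subset of $W^{-1,4}_{\rm loc}$ is relatively compact in $H^{-1}_{\rm loc}$ if, locally, it lies in the sum of a bounded set of measures and a compact subset of $H^{-1}$.

## 3. The kicked gas

Fix an integer $n\ge\max(2,M^\theta,\sqrt{A_0})$. Constants $C$ below never depend on $n$.

Take independent Poisson processes $N_j$, $j\in\mathbb Z$, called *clocks*, with rates $\nu_j$. Kick $j$ leaves $\rho$ unchanged and replaces $u(x)$ by $u(x)+d_j(x,U(x))$. The rates and kicks are, for $k\ge1$,

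$$
\nu_0=\alpha n,\quad d_0=-\frac un;\qquad\qquad
\nu_{\pm k}=\frac{n^2}2,\quad d_{\pm k}=\pm\frac{\sigma_k}{n}\,\mathbf 1_{\{k\le n\}}\mathbf 1_{\{U\in\Lambda_{n-1}\}}.
$$

On $\Lambda_n$ we have $|d_j|\le1$, and every kick maps $\mathcal K_n$ into itself.

Define $X^n$ as follows. Start at the constant state $(M,0)$ and follow $S_t$ until one of the clocks $|j|\le n$ rings. Apply that kick, restart $S_t$ from the new state, and repeat. The process $X^n$ is $\mathcal K_n$-valued, càdlàg for the weak topology, and adapted to the completed filtration of the clocks.

Splitting, and cutting off the noise outside an invariant region, are used in [3] for the viscous system. Exponential splitting times appear in [1]. Their advantage here is that transport and forcing contribute to the drift at the same state $X^n(t)$.

Put

$$
\tilde N_j(t)=N_j(t)-\nu_jt,\qquad \Delta_j\eta=\eta(\rho,u+d_j)-\eta(\rho,u),\qquad \mathcal L_n\eta=\sum_j\nu_j\Delta_j\eta .
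$$

In integrals against the clocks, the state is always evaluated at its weak left limit. For predictable Hilbert-valued integrands we have the isometry

$$
\mathbb E\Big|\sum_j\int f_j\,d\tilde N_j\Big|^2=\sum_j\nu_j\,\mathbb E\int|f_j|^2dt. \tag{5}
$$

Sum (4) over the intervals between kicks, add the jumps, and write $dN_j=\nu_j\,dt+d\tilde N_j$. For convex $g\in C^2$, with $(\eta,H)=(\eta_g,H_g)$ evaluated at $X^n$, this gives

$$
\Big[\int\eta\,\phi\,dx\Big]_0^t\le\iint_{Q_t}\big(\eta\,\partial_t\phi+H\,\partial_x\phi+\phi\,\mathcal L_n\eta\big)+\sum_j\int_0^t\Big(\int\phi\,\Delta_j\eta\,dx\Big)d\tilde N_j. \tag{6}
$$

This holds path by path, for all Lipschitz $\phi\ge0$ simultaneously. In particular, $\phi$ may depend on the solution.

The next lemma says that the kicks approximate the damping and the noise. Define $R_n\ge0$ by

$$
R_n^2=\nu_0|\Delta_0\eta|^2+\tfrac12\sum_{k\ge1}\sum_\pm\big|n\Delta_{\pm k}\eta\mp\sigma_k\partial_u\eta\big|^2 .
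$$

**Lemma 2.** *Let $g$ be admissible. There are $m$, $C$ and $\varepsilon_n\to0$ such that, on $\mathbb T\times\Lambda_n$,*

$$
|\mathcal L_n\eta-\mathcal L\eta|+R_n\le\varepsilon_n\,\rho\langle U\rangle^m,
$$

$$
|\eta|+|H|+|\partial_u\eta|+|\mathcal L\eta|+|\mathcal L_n\eta|+\Big(\sum_j\nu_j|\Delta_j\eta|^2\Big)^{1/2}\le C\rho\langle U\rangle^m .
$$

*Proof.* We have $\partial_u\eta=\eta_{g'}$ and $\partial_u^2\eta=\eta_{g''}$. Put $\tilde\sigma_k=nd_k$, which equals $\sigma_k$ or $0$. Taylor's formula gives

$$
n\Delta_0\eta=-u\,\eta_{g'}(\rho,u'),\qquad n\Delta_{\pm k}\eta=\pm\tilde\sigma_k\,\eta_{g'}(\rho,u'),\qquad n^2(\Delta_k+\Delta_{-k})\eta=\tilde\sigma_k^2\,\eta_{g''}(\rho,u').
$$

Here $u'$ denotes various points within distance $\max(|u|,\sqrt{A_0})/n\le1$ of $u$. Hence $\rho^{-1}(|\mathcal L_n\eta-\mathcal L\eta|+R_n)\le C\langle U\rangle^{m-1}$ for large $m$.

The same quantity tends to zero uniformly on each set $\{\langle U\rangle\le R\}$. Indeed, $g'$ and $g''$ are locally uniformly continuous, $\tilde\sigma_k=\sigma_k$ on this set when $k\le n$ and $n\ge R$, and $\sum_{k>n}a_k^2\to0$. Dividing by $\langle U\rangle^m$ gives the first estimate. The second follows from the first, the growth of $g,g',g''$, and $\sum_j\nu_j|\Delta_j\eta|^2\le2R_n^2+2A_0|\partial_u\eta|^2$. ∎

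## 4. The Lyapunov estimate

Let $b(r)=\int e^{zr}\pi(dz)$. Since $\pi$ is even, $1\le b(r)\le e^r$ and $b'(0)=0$. The entropy pairs generated by $g=e^{\pm\xi}$ are

$$
\eta_\pm=\rho\,b(r)\,e^{\pm u},\qquad H_\pm=(u\pm v)\,\eta_\pm,\qquad\text{where } v=\theta r\,\frac{b'(r)}{b(r)} .
$$

The function $\log b$ is strictly convex, so $v\ge c\,r$ for $r\ge1$, with $c>0$. Put

$$
\mathcal E=\eta_++\eta_-=2\rho\,b(r)\cosh u .
$$

Since $b(r)\ge\pi([\tfrac12,1])\,e^{r/2}$ and $\rho=r^{1/\theta}$, we have

$$
\rho\,e^{|u|+r/2}\le C\mathcal E,\qquad\big(\rho\langle U\rangle^m\big)^p\le C_{m,p}\,\mathcal E\quad(m\ge0,\ p\ge1). \tag{7}
$$

**Proposition 3.** *There is $C=C(\gamma,\alpha,A_0,M)$ such that, for all $n$ and $T$,*
$$\mathbb E\iint_{Q_T}\mathcal E(X^n)\le C(1+T).$$

Damping controls large velocities but not large densities. However, $\eta_+$ and $\eta_-$ move relative to the gas at speeds $+v$ and $-v$. We give each a weight that decreases in its direction of motion wherever $\rho>M$. Correcting the *energy* by means of the primitive of $\rho-M$ is a classical device for damped flows; see for example [17]. Here we apply it to the exponential entropies.

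*Proof.* Let $y(t,\cdot)$ be the mean-zero primitive of $\rho(t,\cdot)-M$, and let $\bar q=\int q\,dx$. Kicks do not change $\rho$, so the continuity equation holds across them. Therefore $y$ is Lipschitz in $(t,x)$, and

$$
|y|\le M,\qquad\partial_xy=\rho-M,\qquad\partial_ty=\bar q-q .
$$

Define $\delta>0$ by $\delta M=\min(\frac12,\frac\alpha{16})$, and set $w_\pm=1\mp\delta y\in[\frac12,\frac32]$. Apply (6) to $\eta_\pm$ with $\phi=w_\pm$, and add. The integrands against $\tilde N_j$ are bounded and predictable, so those integrals have mean zero. The term at time $T$ is nonnegative. Thus

$$
0\le 2Mb(M^\theta)+\mathbb E\iint_{Q_T}\sum_\pm\big(\eta_\pm\partial_tw_\pm+H_\pm\partial_xw_\pm+w_\pm\mathcal L_n\eta_\pm\big). \tag{8}
$$

*Transport.* The terms containing $\rho u$ cancel:
$$\partial_ty+(u\pm v)\,\partial_xy=\bar q-Mu\pm(\rho-M)\,v.$$
Hence

$$
\sum_\pm\big(\eta_\pm\partial_tw_\pm+H_\pm\partial_xw_\pm\big)\le\delta\,\mathcal E\,\big(M|u|+|\bar q|-(\rho-M)\,v\big). \tag{9}
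$$

To treat the nonlocal term $\bar q$, put $f=2b(r)\cosh u$. Then $\mathcal E=\rho f$ and $|u|\le\log f\le|u|+r+1$. Integrating $(f(x)-f(x'))(\log f(x)-\log f(x'))\ge0$ against $\rho(x)\rho(x')\,dx\,dx'$ gives the middle inequality in

$$
|\bar q|\int\mathcal E\le\int\rho\log f\int\rho f\le M\int\rho f\log f\le M\int\mathcal E\,(|u|+r+1). \tag{10}
$$

*Kicks.* Since $\Delta_j\eta_\pm=(e^{\pm d_j}-1)\eta_\pm$,

$$
\mathcal L_n\eta_\pm=\eta_\pm\Big[\alpha n\big(e^{\mp u/n}-1\big)+n^2\sum_{k\ge1}(\cosh d_k-1)\Big].
$$

For $0\le s\le1$ we have $e^{-s}-1\le-s/2$, $e^s-1\le2s$ and $\cosh s-1\le s^2$. As $|u|\le n$ and $|d_k|\le a_k/n\le1$, it follows that

$$
\begin{aligned}
\sum_\pm w_\pm\mathcal L_n\eta_\pm&\le\alpha\rho\,b(r)\,|u|\Big(-\tfrac14e^{|u|}+3e^{-|u|}\Big)+2A_0\,\mathcal E\\
&\le\mathcal E\,\Big(\alpha+2A_0-\frac\alpha4|u|\Big).
\end{aligned} \tag{11}
$$

The last step uses $\frac{13}4|u|e^{-|u|}\le2\cosh u$.

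*Conclusion.* By (9)–(11) and the choice of $\delta$, the space integral in (8) is at most $\int\mathcal E\,\Gamma\,dx$, where

$$
\Gamma(\rho,u)=1+\alpha+2A_0-\frac\alpha8|u|-\delta\big[(\rho-M)\,v-Mr\big].
$$

Because $v\ge c\,r$ for $r\ge1$, we have $\Gamma\to-\infty$ as $\rho+|u|\to\infty$. Both $\Gamma$ and $\mathcal E$ are continuous in $(\rho,u)\in[0,\infty)\times\mathbb R$. Hence $\mathcal E\,\Gamma\le C-\mathcal E$, and (8) gives the claim. ∎

### Averaging in time

We use Krylov–Bogoliubov averaging on path space, as in [4]. Let $s_n$ be uniform on $[0,n]$ and independent of the clocks, and set

$$
U^n(t)=X^n(s_n+t).
$$

From now on, $N_j$ denotes the shifted clock $N_j(s_n+\cdot)-N_j(s_n)$. Conditioning on $s_n$ shows that these are again independent Poisson processes for the shifted filtration. Inequality (6) holds for $U^n$ when $0\le\phi\in C_c^\infty(Q)$. Define

$$
W^n_k=(N_k-N_{-k})/n .
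$$

These are independent martingales with independent increments and variance $t$. By (5), integrals against them satisfy the usual Itô isometry.

Proposition 3 gives

$$
\mathbb E\iint_{Q_T}\mathcal E(U^n)\le\frac Tn\,\mathbb E\iint_{Q_{n+T}}\mathcal E(X^n)\le C_T. \tag{12}
$$

A further time shift by $s$ amounts to replacing $s_n$ by $s_n+s$. Therefore

$$
\big\|\operatorname{Law}\big(U^n(s+\cdot),\,W^n(s+\cdot)-W^n(s)\big)-\operatorname{Law}(U^n,W^n)\big\|_{TV}\le 2s/n. \tag{13}
$$

## 5. Tightness

**Proposition 4.** *The laws of $U^n$ are tight in the Polish space $\mathcal X=L^1_{\rm loc}([0,\infty)\times\mathbb T;\mathbb R^2)$.*

*Proof.* As in [3, 10], we split the entropy production into a measure and a martingale part. Let $\|\cdot\|_*$ be the norm of the sum space $\mathcal M+H^{-3/4}$ on $\mathbb R\times\mathbb T$, where $\mathcal M$ denotes the finite measures. We claim that

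$$
\sup_n\mathbb E\,\|\psi D_g(U^n)\|_*<\infty\qquad\text{for } g\in C_c^2(\mathbb R),\quad 0\le\psi\in C_c^\infty(0,\infty). \tag{14}
$$

Such a $g$ is the difference of the admissible functions $g+C\xi^2$ and $C\xi^2$. It therefore suffices to prove (14) for admissible $g$. In that case (6) says that

$$
D_g(U^n)=\mathcal L_n\eta-\mu^n+Z^n,\qquad Z^n=\sum_j\Delta_j\eta\;d\tilde N_j(t),
$$

where $\mu^n$ is a nonnegative distribution on $Q$, hence a measure. Test this identity with $\psi$. By Lemma 2, (7) and (12),

$$
\mathbb E\,\|\psi\mu^n\|_{\mathcal M}=\mathbb E\iint(\eta\,\psi'+\psi\,\mathcal L_n\eta)\le C,\qquad\mathbb E\,\|\psi\,\mathcal L_n\eta\|_{L^1}\le C .
$$

Let $\widehat{\psi Z^n}(\tau)$ be the Fourier transform of $\psi Z^n$ in time. By (5) and the same bounds, for every $\tau\in\mathbb R$,

$$
\mathbb E\,\|\widehat{\psi Z^n}(\tau)\|_{L^2(\mathbb T)}^2=\mathbb E\iint\psi^2\sum_j\nu_j|\Delta_j\eta|^2\le C .
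$$

So $\mathbb E\|\psi Z^n\|^2_{H^{-3/4}}\le C\int(1+\tau^2)^{-3/4}d\tau<\infty$. This proves (14).

Choose a countable set $\mathcal D\subset C_c^2(\mathbb R)$ that is dense for the uniform norm. Choose also a sequence of cutoffs $\psi$ equal to $1$ on intervals exhausting $(0,\infty)$. Enumerate all pairs as $(g_l,\psi_l)$, $l\ge1$. Given $\varepsilon>0$, Markov's inequality, (12) and (14) provide constants $C_l$ such that each $U^n$ lies, with probability at least $1-\varepsilon$, in

$$
K=\Big\{U\text{ state-valued}:\ \iint_{Q_l}\mathcal E(U)+\|\psi_lD_{g_l}(U)\|_*\le C_l\ \text{ for all }l\Big\}.
$$

It remains to show that the deterministic set $K$ is relatively compact in $\mathcal X$. We have

$$
|\eta_g|+|H_g|\le C\|g\|_\infty\,\rho\langle U\rangle, \tag{15}
$$

and by (7), $\rho\langle U\rangle$ is bounded in $L^4(Q_T)$ for $U\in K$. So $D_g(K)$ is bounded in $W^{-1,4}_{\rm loc}$. Bounded subsets of $H^{-3/4}$ are locally relatively compact in $H^{-1}$. Murat's lemma therefore shows that $D_g(K)$ is relatively compact in $H^{-1}_{\rm loc}(Q)$ for $g\in\mathcal D$.

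By (15), $\|D_g(U)-D_{\tilde g}(U)\|_{H^{-1}(Q_T)}\le C_{K,T}\|g-\tilde g\|_\infty$ on $K$. The relative compactness thus extends to every $g\in C_c^2$. By Theorem B and (7), each sequence in $K$ has a subsequence converging almost everywhere. This subsequence is bounded in $L^4(Q_T)$ for every $T$, so it converges in $\mathcal X$. ∎

## 6. Proof of Theorem 1

Record $W^n$ only at rational times, as an element of $\mathbb R^{\mathbb N\times\mathbb Q_+}$. Each coordinate has bounded variance, so the pairs $(U^n,W^n)$ are tight in the Polish space $\mathcal X\times\mathbb R^{\mathbb N\times\mathbb Q_+}$. By the theorems of Prokhorov and Skorokhod, copies of a subsequence converge almost surely to a limit $(U,W)$. We keep the same notation for the copies.

### Step 1. Nonlinear functions converge

Let $F(x,U)$ be Borel, continuous in $U$ on $\{\rho>0\}$, and bounded in absolute value by $C\rho\langle U\rangle^m$. We claim that

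$$
F(x,U^n)\to F(x,U)\quad\text{in }L^2(\Omega\times Q_T). \tag{16}
$$

By (7) and (12), both $U^n$ and $F(x,U^n)$ are bounded in $L^4(\Omega\times Q_T)$. Thus $U^n\to U$ in $L^1(\Omega\times Q_T)$, and it suffices to prove (16) in measure. On $\{\rho>0\}$ this follows from continuity. On the set $B=\{\rho=0\}\subset\Omega\times Q_T$, Cauchy–Schwarz and (7) give

$$
\int_B|F(x,U^n)|\le C\Big(\int_B\rho^n\Big)^{1/2}\Big(\int_B\mathcal E(U^n)\Big)^{1/2}\to0 .
$$

Taking $F=q$ shows that $q=0$ on $B$. So $U$ is state-valued, and (16) follows. Moreover $\int\rho\,dx=M$ for almost every $t$, and Fatou's lemma gives

$$
\mathbb E\iint_{Q_T}\mathcal E(U)\le C_T. \tag{17}
$$

### Step 2. The noise and stationarity

We have $\mathbb E\,e^{i\xi W_k^n(t)}=\exp\big(tn^2(\cos(\xi/n)-1)\big)\to e^{-t\xi^2/2}$, and independence passes to limits in law. Hence the $W_k$ extend by continuity to independent Brownian motions.

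For rational $s$, the increments of $W^n$ after time $s$ are independent of $(U^n,W^n)|_{[0,s]}$. The same is then true of $(U,W)$. Let $(\mathcal F_t)$ be the right-continuous completion of the filtration generated by $(U,W)|_{[0,t]}$. By continuity of paths, $W$ is a cylindrical $(\mathcal F_t)$-Wiener process. By Lebesgue differentiation, $\lim_{l\to\infty} l\int_{t-1/l}^tU\,ds$ is a predictable representative of $U$. The stochastic integrals in (3) are therefore defined.

Rational time shifts act continuously on $\mathcal X\times\mathbb R^{\mathbb N\times\mathbb Q_+}$. By (13), the law of $(U(s+\cdot),W(s+\cdot)-W(s))$ is the same for all rational $s\ge0$. By continuity in $s$, it is the same for all $s\ge0$.

### Step 3. The entropy inequality

Fix an admissible $g$, an integer $T$, and $0\le\phi\in C_c^\infty(Q_T)$. Write the left side of (3) as $J(U)+\int\Psi(U)\cdot dW$, where $J(U)$ is the space-time integral and

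$$
\Psi_k(U)(t)=\int\phi\,\sigma_k\,\partial_u\eta\,dx .
$$

Let $\|\cdot\|$ be the norm of $L^2(\Omega\times(0,T);\ell^2)$. By (16) and (2),

$$
J(U^n)\to J(U)\ \text{ in }L^2(\Omega),\qquad\|\Psi(U^n)-\Psi(U)\|\to0. \tag{18}
$$

On the original probability space, (6) gives

$$
J(U^n)+\int\Psi(U^n)\cdot dW^n\ge-e_n,
$$

where $e_n\ge0$ is the error made in replacing the two kick terms of (6). By (5), Lemma 2, (7) and (12),

$$
\mathbb E\,e_n\le C\,\mathbb E\iint_{Q_T}|\mathcal L_n\eta-\mathcal L\eta|+C\Big(\mathbb E\iint_{Q_T}R_n^2\Big)^{1/2}\le C\varepsilon_n .
$$

To pass to the limit we use the standard device of regularizing the integrand in time (cf. [2]). Define $P_l$ on $L^2(0,T;\ell^2)$ as follows. Keep the first $l$ coordinates. On each interval $(h/l,(h+1)/l]$, replace the function by its average over the preceding interval, and by $0$ if $h=0$. Then $P_l$ is a contraction, and $P_l\to I$ strongly.

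The process $P_l\Psi$ is a predictable step process, so $I_l(U,W):=\int P_l\Psi(U)\cdot dW$ is a finite sum involving $W$ only at rational times. Writing $[\,\cdot\,]^-$ for the negative part, the isometry gives

$$
\mathbb E\big[J(U^n)+I_l(U^n,W^n)\big]^-\le C\varepsilon_n+\|P_l\Psi(U^n)-\Psi(U^n)\| .
$$

This inequality involves only the law of $(U^n,W^n)$, so it holds for the Skorokhod copies. By (18) and Fatou's lemma,

$$
\mathbb E\big[J(U)+I_l(U,W)\big]^-\le\|P_l\Psi(U)-\Psi(U)\| .
$$

As $l\to\infty$, the right side tends to $0$ and $I_l(U,W)\to\int\Psi(U)\cdot dW$ in $L^2(\Omega)$. This proves (c).

### Step 4. Regularity in time

Apply (3) with $g=\pm1,\pm\xi$ and a countable dense family of test functions. Almost surely, (1) then holds in the sense of distributions. So there is a random $(\rho_*,q_*)\in H^{-1}$ such that, for almost every $t$,

$$
\begin{aligned}
\rho(t)&=\rho_*-\int_0^t\partial_xq\,ds,\\
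q(t)&=q_*-\int_0^t\big[\partial_x(\rho u^2+\kappa\rho^\gamma)+\alpha q\big]ds+\sum_k\int_0^t\rho\,\sigma_k\,dW_k .
\end{aligned}
$$

By (7) and (17), $\rho$, $q$ and $\rho u^2+\kappa\rho^\gamma$ belong to $L^2(\Omega\times Q_T)$. Also $\sum_k\|\rho\sigma_k\|_{L^2}^2\le A_0\|\rho\|_{L^2}^2$. The right sides are therefore continuous in $H^{-1}$, and we use them to define $U(t)$ for every $t\ge0$. Since

$$
U(t)=\lim_{l\to\infty} l\int_t^{t+1/l}U\,ds\quad\text{in }H^{-1},
$$

this representative is adapted and inherits the stationarity proved in Step 2.

Next take $g=\xi^{2m}$ and test functions depending only on $t$. Let
$$Y(t)=\sum_k\int_0^t\Big(\int\sigma_k\,\partial_u\eta\,dx\Big)dW_k,$$
which is a square-integrable martingale by (7) and (17). By (3), almost surely the function
$$t\mapsto\int\eta(U(t))\,dx-\iint_{Q_t}\mathcal L\eta-Y(t)$$
agrees almost everywhere with a nonincreasing function. Comparing its values on $[1,2]$ with its average over $[0,1]$ gives

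$$
\operatorname*{ess\,sup}_{1\le t\le2}\int\eta(U(t))\,dx\le\iint_{Q_1}\eta+\iint_{Q_2}|\mathcal L\eta|+2\sup_{t\le2}|Y(t)| .
$$

The right side is integrable by (7), (17) and Doob's inequality. By stationarity, the essential supremum over any other unit interval has the same finite expectation. The odd moments of $\pi$ vanish, so the binomial theorem gives $\eta\ge c_m\,\rho(u^{2m}+r^{2m})$ with $c_m>0$. Together with $\int\rho\,dx=M$, this proves the moment bound in (b).

In particular, the paths are locally essentially bounded in every $L^p$, $p<\infty$. Being continuous in $H^{-1}$, they are weakly continuous in $L^p$ for $1<p<\infty$. Thus $\rho\ge0$ and $\int\rho\,dx=M$ at every time. Weak lower semicontinuity of $\int q^2/\rho\,dx$ shows that $q$ vanishes on the vacuum at every time. This proves (a).

An adapted process that is weakly continuous in $L^2$ is progressively measurable. Hence so is $(\rho\sigma_k)_k$, which completes (b). The Borel $\sigma$-field of $L^p$ is generated by the Fourier coefficients, so stationarity in $H^{-1}$ gives all of (d). Finally, (e) follows from (7), (17) and stationarity. ∎
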